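# Uniqueness for the radial Stefan problem with surface tension: rough and sign-changing data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Nadtochiy and Shkolnikov proved uniqueness of physical solutions of the radially symmetric Stefan–Gibbs–Thomson problem in $\mathbb R^3$ under sign, vanishing and piecewise monotonicity assumptions. We show that physical solutions never branch at positive times, whatever the sign or regularity of the data. We prove uniqueness under a local condition at the initial interface, and show that some such condition is necessary. The method also gives uniqueness for the flat one-phase supercooled Stefan problem with an arbitrary initial law.

## 1. Results

### 1.1 The problem

We use the definition of [GNS], also allowing $r_0=0$. Fix $0\le r_0<S_{0-}$ and a Borel function $w_0$ on $(r_0,\infty)$ with
$$|w_0(r)|\le C(1+1/r).\tag{1.1}$$
Here $S_t$ is the radius of the solid, $r_0$ is the radius of a cold core, and $w$ is the temperature relative to the Gibbs–Thomson value.

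Let $R$ be a three-dimensional Bessel process, $\tau_{r_0}$ its hitting time of $r_0$, and $\tau=\inf\{t:(R_t-S_t)(R_0-S_{0-})\le0\}$. Let $r^2w(t-,r)$ be the density of $\int w_0(z)\,\mathbb P^z(R_t\in\cdot,\ t\le\tau\wedge\tau_{r_0})\,z^2dz$.

A càdlàg function $S:[0,\zeta)\to(r_0,\infty)$ is a *physical solution* if, for all $t<\zeta$,
$$\frac{S_{0-}^3-S_t^3}{3}=\int_{r_0}^\infty w_0(r)\,\mathbb P^r(\tau\le t\wedge\tau_{r_0})\,r^2dr,\tag{1.2}$$
$$\begin{aligned}(S_{t-}-S_t)^+&=\inf\Big\{y\in(0,S_{t-}-r_0]:\int_{S_{t-}-y}^{S_{t-}}(1-w(t-,r))\,r^2dr>0\Big\},\\ (S_t-S_{t-})^+&=\inf\Big\{y>0:\int_{S_{t-}}^{S_{t-}+y}(1+w(t-,r))\,r^2dr>0\Big\},\end{aligned}\tag{1.3}$$
and if the first set in (1.3) is empty at $t=\zeta$ when $\zeta<\infty$. We set $\inf\emptyset=\infty$.

The data determine $S_0$. We write $w(0,\cdot)$ for $w_0$ set to zero between $S_{0-}$ and $S_0$.

### 1.2 Previous results

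Nadtochiy and Shkolnikov [NS] constructed physical solutions for a class of continuous data and conjectured uniqueness. The best uniqueness result I know is [GNS, Theorem 1.2]. It assumes $r_0>0$ and:

- $0\le w_0(r)\le C(r-S_{0-})r^{-2}$ in the liquid;
- in the solid, $w_0$ is nonnegative, bounded, and changes monotonicity finitely often on compact intervals.

These signs force $S$ to be monotone. For the flat two-phase problem, Baker and Shkolnikov [BS] proved existence and left uniqueness open.

More is known for the flat one-phase problem. Existence is proved in [CRS, LS2]. Uniqueness holds for piecewise monotone densities [DNS] and for some oscillating ones [MS]. Munoz [Mu] showed that short-time uniqueness implies global uniqueness. Blore and Hambly [BH] proved uniqueness for bounded densities whose minimal solution is continuous on some interval $(0,t_1)$. Their result leaves open the case of jumps accumulating at time zero.

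### 1.3 New results

**Theorem 1.** *Assume (1.1).*

*(i) Two physical solutions that agree on some interval $[0,t_1)$, $t_1>0$, are identical.*

*(ii) There is at most one physical solution $(S,\zeta)$ if one of the following holds.*

- **(A)** $\limsup_{r\uparrow S_0}|w(0,r)|+\limsup_{r\downarrow S_0}|w(0,r)|<1$.
- **(B)** *Near $S_0$, the function $w(0,r)$ is $O(|r-S_0|)$ on one side and does not change sign on the other side.*
- **(C)** *The limit $\ell=\lim_{r\to S_0}w(0,r)$ exists and $|\ell|<1$.*

**Corollary 2.** *Under (1.1), uniqueness holds in each of these cases:*

*(a) $w_0\ge0$ in the solid, and $w_0(r)=O(r-S_{0-})$ as $r\downarrow S_{0-}$;*

*(b) $w_0$ is continuous and $|w_0(S_{0-})|\ne1$.*

*Proof.* In case (a), condition (B) holds with or without an initial jump. In case (b), if $|w_0(S_{0-})|<1$, there is no initial jump and (C) holds. Otherwise there is a jump, so $w(0,\cdot)$ vanishes on one side of $S_0$ and has a limit on the other. Then (A) holds if this limit is zero, and (B) holds if it is not. ∎

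Case (a) contains the theorem of [GNS]. It drops the monotonicity assumption, the sign and decay assumptions in the liquid, and the cold core.

Theorem 1(ii) fails without a hypothesis at the interface.

**Theorem 3.** *Let $\pi/4<c<1$ and $0<\delta<S_{0-}-r_0$. Let $w_0=c$ on $(S_{0-}-\delta,S_{0-})$, $w_0=-c$ on $(S_{0-},S_{0-}+\delta)$, and $w_0=0$ elsewhere. Then there are at least two continuous physical solutions with $\zeta=\infty$.*

In the flat one-phase problem no such hypothesis is needed. Below, $B$ is a Brownian motion started at $x$ under $\mathbb P_x$.

**Theorem 4.** *Let $\mu\ge0$ be a measure on $[0,\infty)$ such that $\mu([0,x])$ grows at most polynomially, for example any finite measure. There is at most one nondecreasing right-continuous $\Lambda:[0,\infty)\to[0,\infty)$ such that, with $\Lambda_{0-}=0$ and $\tau=\inf\{t:B_t\le\Lambda_t\}$,*
$$\Lambda_t=\int\mathbb P_x(\tau\le t)\,\mu(dx),\qquad \Lambda_t-\Lambda_{t-}=\inf\Big\{y>0:\int\mathbb P_x(\tau\ge t,\,B_t\le\Lambda_{t-}+y)\,\mu(dx)<y\Big\}.$$

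The proofs rest on two estimates. The first is an $L^1$ inequality for the integrated enthalpy, in which physical jumps have a favourable sign (Lemma 7). The second is a product bound for the two phases (Lemma 5), an analogue of the Alt–Caffarelli–Friedman estimate [ACF].

The radial results concern dimension three only. For continuous data with $|w_0(S_{0-})|=1$ and no initial jump, short-time uniqueness is not decided here.

## 2. Preliminaries

### 2.1 Tools

Let $W$ be a standard Brownian motion, $P_t$ its semigroup, and $\mathcal H=\partial_t-\frac12\partial_{xx}$. The inequality $\mathcal Hf\le F$ on an open interval means that
$$\langle f(t)-f(s),\psi\rangle\le\int_s^t\big(\tfrac12\langle f(r),\psi''\rangle+\langle F(r),\psi\rangle\big)\,dr$$
for all $0\le s<t$ and all test functions $\psi\ge0$ on that interval. Suppose this holds on $\mathbb R$, with $F$ bounded and $f$ continuous in $x$ and of linear growth. Mollifying in $x$ and integrating against the heat kernel gives
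$$f(t)\le P_{t-s}f(s)+\int_s^tP_{t-r}F(r)\,dr.\tag{2.1}$$

Tarski's theorem [Ta] says that an order-preserving self-map $\mathcal T$ of a complete lattice has a fixed point, and has one above any $k$ with $\mathcal Tk\ge k$. The nondecreasing right-continuous functions lying between $0$ and a given such function form a complete lattice, because they are closed under pointwise infima. This use of Tarski's theorem follows [LS2].

Let $\Pi_n=\{jt2^{-n}:0\le j\le2^n\}$ and $\Pi=\bigcup_n\Pi_n$.

**Lemma 5.** *Let $t>0$, let $\gamma:[0,t]\to\mathbb R$ be any function, and let $x\le y$. Put $A_-=\{x+W\le\gamma\text{ on }\Pi\}$ and $A_+=\{y+W\ge\gamma\text{ on }\Pi\}$. Then*
$$\mathbb P(A_-)\,\mathbb P(A_+)\le\frac{(y-x)^2}{2\pi t},\qquad \mathbb E[\gamma_t-x-W_t;A_-]\;\mathbb E[y+W_t-\gamma_t;A_+]\le\frac{(y-x)^2}{4}.$$

*Proof.* For $j=0,1$, the function $f_j(\omega)=(\omega_t)^j\,\mathbf 1\{\omega\ge0\text{ on }\Pi_n\}$ is log-concave on $\mathbb R^{\Pi_n}$. Marginals of log-concave functions are log-concave [Pr], so $\omega\mapsto\mathbb Ef_j(\omega+W)$ is log-concave.

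The midpoint of $\gamma-x$ and $y-\gamma$ is the constant $a=(y-x)/2$. Since $-W$ has the law of $W$, the two products are at most $(\mathbb Ef_j(a+W))^2$, for $j=0$ and $j=1$ respectively. As $n\to\infty$, $\mathbb Ef_0(a+W)$ tends to $\mathbb P(\min_{[0,t]}W\ge-a)\le a\sqrt{2/(\pi t)}$. By optional stopping, $\mathbb Ef_1(a+W)$ tends to $a$. ∎

### 2.2 Brownian formulation

Put
$$x=S_{0-}-r,\quad \Lambda=S_{0-}-S,\quad I=(-\infty,S_{0-}-r_0),\quad h(x)=r/S_{0-},\quad H(x)=\int_0^xh^2.$$
Let $u_0(x)=h(x)w_0(r)$ on $I$ and $u_0=0$ elsewhere. Then $h$ is affine and positive on $I$, $h(0)=1$, and $|u_0(x)|\le C(1+|x|)$.

Let $\sigma$ be the exit time of $B$ from $I$. Let $\tau$ be the first time that $B_t\le\Lambda_t$ if $B_0>0$, and the first time that $B_t\ge\Lambda_t$ if $B_0<0$. The Bessel process is the $h$-transform of Brownian motion, so (1.2) reads
$$H(\Lambda_t)=k_t^+[\Lambda]+k_t^-[\Lambda],\qquad k^\pm_t[\Lambda]=\int_{\pm x>0}u_0(x)\,\mathbb E_x[h(B_{t\wedge\sigma});\tau\le t\wedge\sigma]\,dx.\tag{2.2}$$
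By optional stopping, $h(B_{t\wedge\sigma})$ may be replaced by $h(B_\tau)$.

The function $u(t-,\cdot)=h\,w(t-,\cdot)$ is the density of $\int u_0(x)\mathbb P_x(B_t\in\cdot,\ t\le\tau\wedge\sigma)\,dx$. Let $J_t$ be the interval between $\Lambda_{t-}$ and $\Lambda_t$, and let $u(t,\cdot)$ be $u(t-,\cdot)$ set to zero on $J_t$. By (2.2),
$$H(\Lambda_t)-H(\Lambda_{t-})=\int_{J_t}h\,u(t-,\cdot).\tag{2.3}$$
By (1.3), every upward jump satisfies
$$\int_{\Lambda_{t-}}^x\big(h\,u(t-,\cdot)-h^2\big)\ge0\qquad\text{for }x\in J_t.\tag{2.4}$$

The reflection $(x,\Lambda,u)\mapsto(-x,-\Lambda,-u)$, with $h$ and $I$ reflected too, preserves (2.2). It turns the condition on downward jumps into (2.4). We therefore allow $I$ to be a half-line in either direction.

By the Markov property, the problem can be restarted at any $t_0\ge0$ from $(\Lambda_{t_0},u(t_0,\cdot))$. We then translate $\Lambda_{t_0}$ to $0$ and divide $h$ and $u$ by $h(\Lambda_{t_0})$. The restarted problem has the same form and has no initial jump.

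**Proposition 6.** *Let $\Lambda,\tilde\Lambda$ be two such restarted solutions with the same data, so that $\Lambda_0=\tilde\Lambda_0=0$. If $u_0$ satisfies (A), (B) or (C) at $0$, then $\Lambda=\tilde\Lambda$ on some interval $[0,T)$ with $T>0$.*

This is proved in Sections 4 and 5. In case (B) we may assume, by reflection, that
$$|u_0(x)|\le C|x|\qquad\text{for }x<0.\tag{2.5}$$
We may also assume that $u_0$ does not vanish a.e. on any right neighbourhood of $0$, since otherwise (A) holds. We call the two cases (B+) and (B−), according to the sign of $u_0$ just to the right of $0$.

### 2.3 Conventions for small times

We work on $[0,T]$ with $T$ small. Constants do not depend on $T$, and $o(1)$ refers to $T\downarrow0$, uniformly in $t\le T$. Put
$$\varepsilon=\varepsilon_T=\sqrt T+\sup_{[0,T]}(|\Lambda|+|\tilde\Lambda|),\qquad W^*=\max_{[0,T]}|W|,\qquad M^\pm_t[\Lambda]=\sup_{s\le t}\,\pm(\Lambda_s-W_s).$$
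Then $\varepsilon=o(1)$. For $B=x+W$ and $\pm x>0$, the event $\{\tau\le t\}$ lies between $\{|x|<M_t^\pm\}$ and $\{|x|\le M^\pm_t\}$.

Let $A_t=\{\tilde\tau\le t<\tau\}$. We claim that
$$\big|\,\mathbb E_x[h(B_{t\wedge\sigma});\tilde\tau\le t\wedge\sigma<\tau]-\mathbb P_x(A_t)\big|\le C\,\mathbb E_x\big[|B_t|+\mathbf 1_{\{\sigma\le t\}};A_t\big].\tag{2.6}$$
On $\{\sigma>t\}$ the two events on the left agree, and $|h(B_t)-1|\le C|B_t|$. On $\{\sigma\le t,\ \tilde\tau\le\sigma<\tau\}$, the point $B_\sigma$ is at a fixed distance from $0$. So $A_t$ then occurs with conditional probability at least $1/2$ given $\mathcal F_\sigma$. This proves (2.6).

The difference $k^\pm_t[\tilde\Lambda]-k^\pm_t[\Lambda]$ is the integral against $u_0$ of the first expectation in (2.6), minus the same expression with the two solutions exchanged.

## 3. An $L^1$ inequality

In this section we consider only particles to the right of the boundary, and we also allow $h\equiv1$, $I=\mathbb R$. Let $\mu$ be a signed measure on $I\cap[0,\infty)$ whose variation grows at most polynomially. Let $\Lambda^1\le\Lambda^2$ be càdlàg on $[0,T]$, with values in a compact interval $K\subset I$. With $\tau^i=\inf\{t:B_t\le\Lambda^i_t\}$, put
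$$k^i_t=\int\mathbb E_x[h(B_{\tau^i});\tau^i\le t\wedge\sigma]\,\mu(dx),\qquad \nu^i_t=\int\mathbb P_x(B_t\in\cdot,\ t<\tau^i\wedge\sigma)\,\mu(dx).$$
For $t>0$, $\nu^i_t$ has a density. The *integrated enthalpy* is
$$p^i(t,x)=\int_{(\Lambda^i_t,\,x]}\big(h\,d\nu^i_t-h^2dy\big)\quad\text{for }x>\Lambda^i_t,\qquad p^i(t,x)=0\quad\text{for }x\le\Lambda^i_t.$$
Define $p^i(t-,\cdot)$ in the same way, using $\Lambda^i_{t-}$ and the event $\{t\le\tau^i\wedge\sigma\}$.

Assume that
$$H(\Lambda^2)=k^2+q,\qquad H(\Lambda^1)=k^1+q-\eta,\tag{3.1}$$
where $q$ is $L$-Lipschitz and $\eta\ge0$ is a constant. Then
$$(p^2-p^1)(t,x)=\eta+k^2_t-k^1_t-\int_{(-\infty,x]}h\,d(\nu^1_t-\nu^2_t)\qquad\text{for }x\ge\Lambda^2_t.\tag{3.2}$$

**Lemma 7.** *Suppose that (3.1) holds, that $k^1,k^2$ are nondecreasing, and that the expression (3.2) is nonnegative. Suppose that the jumps of $\Lambda^2$ at times $t>0$ satisfy (2.4), that is, $p^2(t-,\cdot)\ge0$ on $[\Lambda^2_{t-},\Lambda^2_t]$. Put*
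$$\Sigma=\{(t,x):\Lambda^1_t<x<\Lambda^2_t\},\qquad\xi=h\mathbf 1_\Sigma,\qquad D=(p^2-p^1)^+/h,\qquad\kappa=\max_K\Big(\frac{|h'|}{h}+\frac{2L}{h^2}\Big).$$
*Extend $D$ by zero to the left, and let $Y(t,x)=\int_{-\infty}^xe^{\kappa(x-y)}D(t,y)\,dy$. Then*
$$\mathcal HY\le-\tfrac12\xi\qquad\text{on }(-\infty,\sup I).$$

*Proof.* **The equation for $v=p/h$.** We drop the index $i$. By (3.1), $\Lambda$ has bounded variation and only upward jumps. As in (2.3), $p(t-,\Lambda_t)=0$. Hence
$$v(t,\cdot)=v(t-,\cdot)\,\mathbf 1_{(\Lambda_t,\infty)}.\tag{3.3}$$
Since $v$ is locally bounded, the $L^1$ norms of these jumps are summable.

For $\psi\in C_c^\infty(I)$, let $\Psi(y)=\int_y^\infty\psi/h$. By Fubini's theorem,
$$\langle v(t),\psi\rangle=\int h\Psi\,d\nu_t-\int_{\Lambda_t}^\infty h^2\Psi\,dy.$$
We have $B_\tau=\Lambda_\tau$ whenever $\tau>0$ is a continuity time of $\Lambda$. By Itô's formula, the continuous part of the differential of the first term is therefore
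$$\tfrac12\Big(\int(h\Psi)''d\nu_t\Big)dt-\Psi(\Lambda_t)\,dk^c_t,$$
where $k^c$ is the continuous part of $k$. By (3.1) and the chain rule, the second term, with its sign, contributes $\Psi(\Lambda_t)(dk^c_t+q'dt)$. The terms in $dk^c$ cancel.

Let $a=h'/h$, so that $a'=-a^2$. The density of $\nu_t$ is $v_x+av+h\mathbf 1_{\{x>\Lambda_t\}}$, and $(h\Psi)''=-\psi'-a\psi$. Integration by parts gives
$$\int(h\Psi)''d\nu_t=\langle v,\psi''-2a^2\psi\rangle+(h\psi)(\Lambda_t).$$
Consequently $f=v^2-v^1$ evolves by the jumps (3.3) together with
$$\mathcal Hf=F:=-a^2f+\tfrac12h\,(\delta_{\Lambda^2_t}-\delta_{\Lambda^1_t})-q'\,\mathbf 1_\Sigma/h.$$

**Kato's inequality.** Let $\beta_n$ be smooth and convex, with $\beta_n=0$ on $(-\infty,-1/n]$ and $\beta_n'=1$ on $[0,\infty)$. Mollify $f$ in $x$. For each $x$, the result is an absolutely continuous function of $t$ plus summable jumps. Apply the chain rule, discard the term containing $\beta_n''\ge0$, and remove the mollification. For $\psi\ge0$ this gives
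$$\langle\beta_n(f),\psi\rangle\Big|_s^t\le\int_s^t\Big(\tfrac12\langle\beta_n(f),\psi''\rangle+\langle F,\beta_n'(f)\psi\rangle\Big)dr+\sum_{s<r\le t}\big\langle\beta_n(f(r))-\beta_n(f(r-)),\psi\big\rangle.$$
The passage to the limit is valid because $f(r,\cdot)$ is continuous for $r>0$ and the measures $F(r)$ are locally bounded, uniformly in $r$.

We have $f(r,\Lambda^1_r)=0$ and $f(r,\Lambda^2_r)\ge0$. So $\beta_n'(f)=1$ at both Dirac masses. Also $-f\beta_n'(f)\le1/n$.

Let $n\to\infty$. By dominated convergence, the sum tends to the sum of the jumps of $\langle f^+,\psi\rangle$. These jumps are nonpositive:

- for $x\le\Lambda^1_r$, we have $f(r,x)=0$;
- for $x>\Lambda^1_r$, $v^1$ does not jump, while $v^2$ can only decrease, by (3.3) and (2.4).

Since $D=f^+$, we obtain
$$\mathcal HD\le\tfrac12h\,(\delta_{\Lambda^2_t}-\delta_{\Lambda^1_t})+L\mathbf 1_\Sigma/h\le-\tfrac12(\xi_x-\kappa\xi).$$
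Test this with $y\mapsto\int_y^\infty e^{\kappa(x-y)}\psi(x)\,dx$, which is allowed because $D$ and $\xi$ vanish to the left of $K$. The result is $\mathcal HY\le-\xi/2$. ∎

**Proof of Theorem 4.** Let $\Lambda^2$ and $\tilde\Lambda$ be two solutions. The map $\Lambda\mapsto\int\mathbb P_x(\tau\le\cdot)\,\mu(dx)$ preserves order. By Tarski's theorem it has a fixed point $\Lambda^1\le\Lambda^2\wedge\tilde\Lambda$.

We apply Lemma 7 on any interval $[0,T]$, with $h\equiv1$, $I=\mathbb R$ and $q=\eta=\kappa=0$. The measure $\nu^1_t-\nu^2_t$ is nonnegative and has mass $k^2_t-k^1_t$. So (3.2) is nonnegative and $D$ is bounded.

For $x\ge\Lambda^i_0$ we have $p^i(0,x)=\mu([0,x])-x$. By the jump rule at time zero, this is nonnegative for $0\le x<\Lambda^2_0$. Hence $D(0,\cdot)=0$, and (2.1) gives
$$0\le Y(T)\le-\tfrac12\int_0^TP_{T-r}\mathbf 1_\Sigma(r,\cdot)\,dr.$$
So $\Sigma$ is a null set. By right-continuity, $\Lambda^2=\Lambda^1\le\tilde\Lambda$. Exchanging the two solutions finishes the proof. ∎

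## 4. Proposition 6 in case (B+)

Fix $\delta>0$ such that $[-4\delta,4\delta]\subset I$, $u_0\ge0$ on $(0,4\delta)$, and $\int_\delta^{2\delta}u_0>0$. For small $T$, all boundaries in this section take values in $K=[-\delta/2,\delta/2]$. We use the notation of Section 3 with $\mu=u_0\mathbf 1_{\{x>0\}}dx$.

### Step 1. The right phase behaves as if $\mu\ge0$

Let $\rho=\inf\{s:B_s\le\delta\}$. We claim that the entrance law
$$\int\mathbb P_x\big((\rho,B_\rho)\in\cdot,\ \rho<\sigma\big)\,\mu(dx)$$
is nonnegative on $[0,T]\times\mathbb R$. Its part at time zero is $u_0\mathbf 1_{(0,\delta]}\,dx\ge0$. The rest is carried by $B_\rho=\delta$ and has time density
$$\int_\delta^\infty u_0(x)\,\frac{x-\delta}{\sqrt{2\pi s^3}}\,e^{-(x-\delta)^2/2s}\;\mathbb P_x(\rho<\sigma\mid\rho=s)\,dx.$$
Given $\rho=s$, the path $B-\delta$ is a three-dimensional Bessel bridge. So the conditional probability is at least $1/2$ for $x<2\delta$ and small $s$. The integral over $(\delta,4\delta)$ is thus at least $cs^{-3/2}e^{-\delta^2/2s}$, while the remainder is $O(s^{-3/2}e^{-4\delta^2/s})$. This proves the claim.

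Since $\tau\ge\rho$, the strong Markov property at $\rho$ shows that $k^+_t[\Lambda]$ is nonnegative and nondecreasing in $t$, for every boundary with values in $K$. It also shows that
$$\Lambda^1\le\Lambda^2\quad\Longrightarrow\quad\nu^1_t\ge\nu^2_t\quad\text{and}\quad k^2_t-k^1_t\ge\int h\,d(\nu^1_t-\nu^2_t).\tag{4.1}$$
Indeed, $k^2_t-k^1_t=\int\mathbb E_x[h(B_{t\wedge\sigma});\tau^2\le t\wedge\sigma<\tau^1]\,\mu(dx)$, and the last integral in (4.1) is the part where $\sigma>t$.

### Step 2. The left flux is Lipschitz

Let $q=k^-[\Lambda]$, $M=M^-[\Lambda]$, and $\omega(r)=\sup\{\Lambda_s-\Lambda_{s'}:0\le s\le s'\le(s+r)\wedge T\}$. By (2.5),
$$|q_{t+r}-q_t|\le C\,\mathbb E[M_{t+r}^2-M_t^2].$$
Splitting the supremum at time $r$ gives
$$0\le M_{t+r}\le\max\Big(\max_{[0,r]}W+\omega(r),\ \ W_r+M_t'+\omega(r)\Big),$$
where $M'_t$ has the law of $M_t$ and is independent of $W_r$. Bound the square of the maximum by the sum of the squares. Since $\omega(r)+\mathbb EM_t\le C\varepsilon$, we get
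$$|q_{t+r}-q_t|\le C(r+\varepsilon\,\omega(r)).$$
By Step 1, $H(\Lambda)-q$ is nondecreasing, so $\omega(r)\le C(r+\varepsilon\omega(r))$. For small $T$ this gives $\omega(r)\le Cr$. Hence $q$ is $L$-Lipschitz, with $L$ independent of $T$. The same holds for $\tilde q=k^-[\tilde\Lambda]$.

### Step 3. A common lower boundary

Let $\eta=\sup_{[0,T]}|q-\tilde q|\le2LT$. Consider the lattice of nondecreasing right-continuous functions $k$ with $0\le k\le k^+[\Lambda]\wedge k^+[\tilde\Lambda]$. For such $k$, the boundary $H^{-1}(k+q-\eta)$ lies below both $\Lambda$ and $\tilde\Lambda$. By Step 1,
$$k\mapsto k^+\big[H^{-1}(k+q-\eta)\big]$$
is an order-preserving self-map of this lattice.

Let $\Lambda^1$ be the boundary given by a fixed point, and let $\Lambda^2=\Lambda$. Then (3.1) holds, and
$$\Lambda^1\le\Lambda\wedge\tilde\Lambda,\qquad-C\eta\le\Lambda^1_0\le0,\qquad t\mapsto\Lambda^i_t+Ct\ \text{ is nondecreasing}.\tag{4.2}$$
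By (4.1), the expression (3.2) is nonnegative and nonincreasing in $x$. So Lemma 7 applies. Also $D(0,\cdot)\le C\eta$ on $(-\infty,4\delta]$.

The function $Y$ is nondecreasing in $x$, and $hD$ is nonincreasing on $[\delta/2,4\delta]$. Therefore
$$Y+|Y_x|\le CY(t,\delta)\qquad\text{on }[\delta,3\delta].$$
Let $\chi\ge0$ be a smooth cutoff equal to $1$ on $(-\infty,2\delta]$ and to $0$ on $[3\delta,\infty)$. Testing $\mathcal HY\le0$ with $\chi$ gives
$$\delta\,Y(t,\delta)\le\langle Y(t),\chi\rangle\le C\eta+C\int_0^tY(s,\delta)\,ds.$$
By Gronwall's lemma, $Y(t,\delta)\le C\eta$. Hence $\mathcal H(\chi Y)\le-\xi/2+C_1\eta\mathbf 1_{[2\delta,3\delta]}$.

Let $\Theta$ vanish on $(-\infty,2\delta]$ and satisfy $\Theta''=2C_1\mathbf 1_{[2\delta,3\delta]}$. Put $Z=\chi Y+\eta\Theta\ge0$. Then $Z(t,x)=0$ for $x\le\Lambda^1_t$. By the bound on $D(0,\cdot)$ and by (2.1),
$$Z(0,x)\le C\eta\,(x-\Lambda^1_0)^+,\qquad Z(t)+\tfrac12\int_s^tP_{t-r}\xi(r)\,dr\le P_{t-s}Z(s).\tag{4.3}$$

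### Step 4. The left phase is small between the two boundaries

With $z^-=\max(-z,0)$, define
$$U(t,x)=\mathbb E\big[(x+W_t)^-;\ x+W_s<\Lambda_{t-s}\text{ for all }s\le t\big],\qquad m=\sup\{U(t,x):t\le T,\ x\ge\Lambda^1_t\}.$$
Clearly $m<\infty$. We claim that
$$m\le C\eta.\tag{4.4}$$
By (4.2), we may assume $m>4|\Lambda^1_0|$.

Let $V(t,x)=(U(t,x)-m)^+$ for $t>0$, and let $V(0,x)=(\Lambda^1_0-x)^+$. Then $U\le V+m$, and $V(t,x)=0$ for $x\ge\Lambda^1_t$. The Markov property and Jensen's inequality give $V(t)\le P_{t-s}V(s)$.

Iterate this inequality and (4.3) along $\Pi_n$, using the supports of $V$ and $Z$, and let $n\to\infty$. With $\gamma_s=\Lambda^1_{t-s}$ and the events of Lemma 5, we get
$$V(t,x)\le\mathbb E[\gamma_t-x-W_t;A_-],\qquad Z(t,y)\le C\eta\,\mathbb E[y+W_t-\gamma_t;A_+].$$
Lemma 5 now gives
$$V(t,x)\,Z(t,y)\le C\eta\,(y-x)^2\qquad\text{for all }t\le T\text{ and }x,y\in\mathbb R.\tag{4.5}$$
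The cases $x>y$ and $t=0$ are immediate.

Choose $(t,x)$ with $x\ge\Lambda^1_t$ and $U(t,x)>m/2$. Then $t>0$. Let
$$r=\sup\{\varrho\in(0,\sqrt t\,]:\Lambda_{t-\varrho^2}\ge x+\varrho\},\qquad\sup\emptyset=0.$$
On the event defining $U(t,x)$, we have $W_s<\sqrt s$ for $r^2<s\le t$. The law of the iterated logarithm shows that $r>0$. It also gives an absolute constant $N>1$ with
$$\mathbb P(W_s<\sqrt s\text{ for }1<s\le N^2)\le1/4.$$
Put $R=\min(Nr,\sqrt t)$ and $t'=t-R^2$.

If $R=Nr$, the Markov property and $U\le V+m$ give $U(t,x)\le P_{R^2}V(t')(x)+m/4$. If $R=\sqrt t$, the same bound follows from $U(0,\cdot)\le V(0,\cdot)+|\Lambda^1_0|$. In both cases,
$$P_{R^2}V(t')(x)\ge m/4.\tag{4.6}$$

Next choose $\varrho\in(r/2,r]$ in the set defining $r$. By (4.2), for small $T$,
$$[t-\varrho^2,t]\times(x+\varrho/3,\ x+2\varrho/3)\subset\Sigma.$$
Since $\varrho\le R\le2N\varrho$, inequality (4.3) and Brownian scaling give
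$$P_{R^2}Z(t')(x)\ge cR^2.\tag{4.7}$$
Integrate (4.5), at time $t'$, against the Gaussian law with mean $x$ and variance $R^2$ in each of its two space variables. With (4.6) and (4.7), this gives $cmR^2/4\le2C\eta R^2$. This proves (4.4).

### Step 5. Conclusion

By (2.5) and (2.6), $|q_t-\tilde q_t|\le C(Q+\tilde Q)$, where
$$Q=\int_{x<0}|x|\;\mathbb E_x[1+|B_t|;\ \tilde\tau\le t<\tau]\,dx$$
and $\tilde Q$ is the same integral with the two solutions exchanged.

For a.e. $x$, the event $\{\tilde\tau\le t\}$ is a.s. the increasing union of the events $\{B_s>\tilde\Lambda_s\text{ for some }s\in\Pi_n\}$. Brownian motion started from Lebesgue measure is reversible. So $Q$ is the limit, as $n\to\infty$, of
$$\int(1+|y|)\;\mathbb E\big[(y+W_t)^-;\ y+W_s<\Lambda_{t-s}\ \forall s\le t,\ \ y+W_s>\tilde\Lambda_{t-s}\text{ for some }s\in\Pi_n\big]\,dy.$$
Apply the Markov property at the first such $s\in\Pi_n$. Since $\tilde\Lambda\ge\Lambda^1$, we have $U(t-s,y+W_s)\le m$ at that time. The event also forces $-\varepsilon-W^*\le y\le\varepsilon$. Therefore
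$$Q\le m\,\mathbb E\int_{-\varepsilon-W^*}^{\varepsilon}(1+|y|)\,dy\le C\varepsilon m\le C\varepsilon\eta.$$

By symmetry, $\tilde Q\le C\varepsilon\eta$. Hence $\eta\le C\varepsilon\eta$, so $\eta=0$ for small $T$. Then (4.3) shows that $\Sigma$ is a null set, and so $\Lambda=\Lambda^1\le\tilde\Lambda$ on $[0,T)$. By symmetry, $\Lambda=\tilde\Lambda$ there. ∎

## 5. Proposition 6 in the other cases

We use the running-supremum comparison of [LS1]. Let $\theta=\sup_{[0,T]}|\Lambda-\tilde\Lambda|$.

Given $W$, consider the set of $x$ for which exactly one of $\tau,\tilde\tau$ is at most $t$. It has measure at most $2\theta$ and lies in $\{|x|\le\varepsilon+W^*\}$. On it, $|B_t|+\mathbf 1_{\{\sigma\le t\}}\le C(\varepsilon+W^*)$. So (2.2) and (2.6) give
$$\Lambda_t-\tilde\Lambda_t=\sum_\pm\mathbb E\int_{M^\pm_t[\tilde\Lambda]}^{M^\pm_t[\Lambda]}u_0(\pm y)\,dy+o(1)\,\theta.\tag{5.1}$$
Each interval of integration has length at most $\theta$ and lies in $[0,\varepsilon+W^*]$.

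For a single boundary with $\Lambda_0=0$, we have $h(B_\tau)=1+O(\varepsilon_t)$ on $\{\tau\le t\}$, and the event $\{\sigma<\tau\le t\}$ contributes $O(e^{-c/t})$. Hence
$$k^\pm_t[\Lambda]=\mathbb E\int_0^{M^\pm_t[\Lambda]}u_0(\pm y)\,dy+O(\varepsilon_t^2).\tag{5.2}$$

### Case (A)

Let $a<1$ be the sum of the two upper limits. By (5.1), $\theta\le(a+o(1))\theta$. So $\theta=0$ for small $T$. ∎

### Case (B−)

Here $u_0(x)\le C|x|$ for all $x$, and (2.5) holds. So $u(t-,\cdot)\le C\varepsilon$ on the interval swept by an upward jump, and $|u(t-,\cdot)|\le C\varepsilon$ on the interval swept by a downward jump. By (2.3), both solutions are continuous on $[0,T]$.

Choose $\delta$ so that $f=-u_0\mathbf 1_{(0,\delta)}\ge0$. Put
$$K_t=\mathbb E\int_0^{M^+_t[\Lambda]}f,\qquad G(t,x)=\int f(y)\,\mathbb P_y(B_t>x,\ \tau>t)\,dy=\mathbb E\int_{M_t^+[\Lambda]\vee(x-W_t)}^\infty f,$$
and define $\tilde K,\tilde G$ likewise. Then (5.1) becomes
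$$\Lambda_t-\tilde\Lambda_t+K_t-\tilde K_t=o(1)\,\theta.\tag{5.3}$$

The function $G$ is bounded and continuous. It satisfies $G(t,x)\le\|f\|_1-K_t$, with equality for $x\le\Lambda_t$. By Itô's formula, $\mathcal HG=-\mathbf 1_{\{x<\Lambda_t\}}\,dK_t$ in the sense of distributions.

Suppose that $d=\max_{[0,T]}(K-\tilde K)$ is positive and is attained at $t$. The function $\tilde G-G$ vanishes at time zero, is at most $d$ on $\{x\le\Lambda_s\}$, and is subcaloric on $\{x>\Lambda_s\}$. By the maximum principle, $\tilde G-G\le d$ everywhere.

If $\Lambda_t<\tilde\Lambda_t$, the support theorem for Brownian motion would give
$$(\tilde G-G)(t,\tilde\Lambda_t)=d+\int f(y)\,\mathbb P_y(\Lambda_t<B_t\le\tilde\Lambda_t,\ \tau>t)\,dy>d.$$
Hence $\Lambda_t\ge\tilde\Lambda_t$, and (5.3) gives $d\le o(1)\theta$. By symmetry, $\sup|K-\tilde K|\le o(1)\theta$. Now (5.3) gives $\theta\le o(1)\theta$, so $\theta=0$. ∎

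### Case (C)

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $g(b)=\mathbb E\max_{s\le1}(W_s+b\sqrt s)$.

**Lemma 8.** *We have $g(b)=\varphi(b)/\Phi(-b)$. Moreover, $b\,(g'(b)+g'(-b))<g(b)$ for all $b\ge0$.*

*Proof.* Start particles with unit density on $(0,\infty)$ and absorb them at $b\sqrt t$. The mass absorbed by time $1$ is $g(b)$. The surviving density is $1-\Phi(-x/\sqrt t)/\Phi(-b)$, and integrating its boundary flux gives the formula.

By its definition, $g$ is convex and $0\le g'\le1$. Put $j(b)=g(b)-b$ and $n(b)=g(b)-bg'(b)$. Then $g'=gj$. On $[0,\infty)$, both $j$ and $n$ are nonincreasing, and $n\ge j$. We must show that $bg'(-b)<n(b)$.

For $b\le2$ we have $n(b)\ge n(2)>0.6$. By convexity, on $[0,1]$, $[1,\frac32]$ and $[\frac32,2]$ the quantity $bg'(-b)$ is at most, respectively,
$$g(0)-g(-1)<0.52,\qquad\tfrac32g'(-1)<0.56,\qquad2g'(-\tfrac32)<0.46.$$

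For $b\ge2$, the inequality $g''\ge0$ reads $j(2j+b)\ge1$, and $j\le j(2)<1/2$. So $n(b)\ge1/(b+1)$. Also $g(-b)\le1.03\,\varphi(b)\le0.06$. Therefore
$$(b+1)\,bg'(-b)\le1.65\,b^3\varphi(b)\le13.2\,\varphi(2)<1.\qquad∎$$

By reflection, we may assume $0\le\ell<1$. By (2.2) and (5.2),
$$\Lambda_t=\ell\,\big(\mathbb EM^+_t[\Lambda]+\mathbb EM^-_t[\Lambda]\big)+o(\varepsilon_t),$$
and likewise for $\tilde\Lambda$. We have $0\le\mathbb EM^\pm_t\le\sqrt t+\sup_{[0,t]}(\pm\Lambda)$. This gives first $\sup_{[0,t]}(-\Lambda)=o(\varepsilon_t)$, and then, since $\ell<1$, $\varepsilon_t=O(\sqrt t)$.

Let $0\le b_*\le b^*<\infty$ be the smallest and largest limit points of $\Lambda_t/\sqrt t$ and $\tilde\Lambda_t/\sqrt t$ as $t\downarrow0$. By Brownian scaling,
$$b^*\le\ell\,\big(g(b^*)+g(-b_*)\big),\qquad b_*\ge\ell\,\big(g(b_*)+g(-b^*)\big).\tag{5.4}$$
Since $n>0$, the function $b/g(b)$ increases on $[0,\infty)$. So $\ell\le b/g(b)$ for $b\ge b_*$, and Lemma 8 gives
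$$\ell\,(g'(b)+g'(-b))<1\qquad\text{for }b\ge b_*.\tag{5.5}$$
Subtracting the two inequalities in (5.4) and using (5.5) shows that $b^*=b_*$.

Thus $\vartheta=\sup_{0<t\le T}|\Lambda_t-\tilde\Lambda_t|/\sqrt t$ is $o(1)$. Fix $b_0>0$. The map $z\mapsto M^\pm_t[\tilde\Lambda\pm z\sqrt\cdot\,]$ is convex. So, once $\vartheta\le b_0$,
$$\mathbb E\big(M^\pm_t[\Lambda]-M^\pm_t[\tilde\Lambda]\big)\le\vartheta\sqrt t\;\frac{g(\pm b_*+b_0)-g(\pm b_*)+o(1)}{b_0}.$$
The same holds with the two solutions exchanged. Apply (5.1) on each interval $[0,t]$, where $\theta\le\vartheta\sqrt t$, and replace $u_0$ by $\ell$ at a cost of $o(1)\vartheta\sqrt t$. For small $b_0$ and $T$, (5.5) then gives $\vartheta\le c\vartheta$ with $c<1$. Hence $\vartheta=0$. ∎

This completes the proof of Proposition 6.

## 6. Proof of Theorem 1

**Lemma 9.** *For every physical solution and every $t\in(0,\zeta)$, the data restarted at time $t$ satisfy (A) or (B).*

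*Proof.* By restarting at time zero, we may assume $\Lambda_0=0$. Put $x_0=\gamma_0=\Lambda_{t-}$ and $\gamma_s=\Lambda_{t-s}$ for $0<s\le t$. Let
$$N^+=\sup_{s\le t}(\gamma_s-W_s)\ge x_0,\qquad N^-=\inf_{s\le t}(\gamma_s-W_s)\le x_0,$$
$$\Xi(x)=u_0(x+W_t)\,\mathbf 1\{x+W_s\in I\text{ for all }s\le t\}.$$
By time reversal, a version of the density is
$$u(t-,x)=\mathbb E[\Xi(x);\ x>N^+\text{ or }x<N^-].$$
The map $x\mapsto\Xi(x)$ is continuous into $L^2(\mathbb P)$. This follows from the continuity of translations in $L^2_{\rm loc}$, the Gaussian tails of $W_t$, and the fact that the extrema of $W$ have no atoms. Hence $u(t-,\cdot)$ has one-sided limits at every point.

Suppose $\Lambda$ jumps at $t$. Then $u(t,\cdot)$ vanishes on one side of $\Lambda_t$ and has a limit on the other. So (A) holds if this limit is zero, and (B) holds otherwise.

Suppose $\Lambda$ does not jump at $t$. The one-sided limits of $u(t,\cdot)$ at $x_0$ are $\ell_\pm=\mathbb E[\Xi(x_0);N^\pm=x_0]$. If both vanish, then (A) holds.

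Otherwise, say $\ell_+\ne0$. Then $u(t,\cdot)$ has constant sign just to the right of $x_0$, and $\mathbb P(N^+=x_0)>0$. Lemma 5 with $y=x_0$ gives
$$\mathbb P(x<N^-)\le C(x_0-x)^2\qquad\text{for }x<x_0.$$
By the Cauchy–Schwarz inequality, $u(t,x)=O(x_0-x)$ as $x\uparrow x_0$. So (B) holds. The case $\ell_-\ne0$ is symmetric. ∎

Now take two physical solutions, and suppose they differ at some time before $\zeta\wedge\tilde\zeta$. Let $t_0$ be the infimum of such times. The two solutions have the same $S_{t_0-}$ and $w(t_0-,\cdot)$. By (1.3), they have the same data restarted at $t_0$.

If $t_0>0$, these data satisfy (A) or (B) by Lemma 9. The case $t_0=0$ is excluded in part (i), and in part (ii) it is covered by the hypothesis. Proposition 6 now contradicts the definition of $t_0$.

So the solutions agree on $[0,\zeta\wedge\tilde\zeta)$. If $\zeta<\tilde\zeta$, the first set in (1.3) would be empty for $\tilde S$ at time $\zeta$, which is impossible. By symmetry, $\zeta=\tilde\zeta$. ∎

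## 7. Proof of Theorem 3

The mechanism is a bifurcation of self-similar solutions of the flat problem. For self-similar solutions of ill-posed Stefan problems, see [Pa].

Here $u_0=c\,h\operatorname{sgn}(x)\mathbf 1_{\{|x|<\delta\}}$. Consider the complete lattice of pairs $(k^+,k^-)$ of right-continuous functions on $[0,\infty)$ such that:

- $k^+$ is nondecreasing, with values in $[0,cH(\delta)]$;
- $k^-$ is nonincreasing, with values in $[cH(-\delta),0]$.

Each pair defines a boundary $\Lambda=H^{-1}(k^++k^-)$ with values in $(-\delta,\delta)$. Because of the signs of $u_0$, both $k^+[\Lambda]$ and $k^-[\Lambda]$ increase with $\Lambda$. So $\mathcal T(k^+,k^-)=(k^+[\Lambda],k^-[\Lambda])$ is an order-preserving self-map of the lattice.

Every fixed point solves (2.2) for all $t\ge0$. By time reversal and optional stopping, $|u(t-,\cdot)|\le ch$. Since $c<1$, identity (2.3) excludes jumps, including at time zero, and both infima in (1.3) vanish. So every fixed point gives a continuous physical solution with $\zeta=\infty$.

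By Lemma 8, $g'(0)=2/\pi$. Since $c>\pi/4$, there is $b>0$ with $c\,(g(b)-g(-b))>b$. Let $\gamma_t=b\sqrt t$ for $t<T$ and $\gamma_t=-\delta$ for $t\ge T$. By (5.2), as $t\downarrow0$,
$$k^+_t[\gamma]+k^-_t[\gamma]=c\,\big(g(b)-g(-b)\big)\sqrt t+o(\sqrt t).$$
So for small $T$, the boundary defined by the pair $k=(k^+[\gamma],k^-[\gamma])$ lies above $\gamma$ at all times. Hence $\mathcal Tk\ge k$.

Tarski's theorem gives a fixed point above $k$. Its boundary satisfies $\Lambda_t\ge b\sqrt t$ for $t<T$. The reflected argument gives a solution with $\Lambda_t\le-b\sqrt t$ for small $t$. These two solutions are different. ∎
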